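# A going down theorem for cohomology classes split by a norm variety

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p$ be an odd prime. Voevodsky conjectured that a mod $p$ Galois cohomology class of degree $n$ split by a $\nu_{n-1}$-variety is a symbol. We prove, in every degree and for all large $h$, that such a class becomes a symbol over the function field of a variety with nonzero $K(h)$-genus. Consequently, a variety which has a zero-cycle of degree prime to $p$ over every field where the class is a symbol has one over the base field. Moreover, every cohomological invariant vanishing on symbols vanishes on the class. Up to extensions of degree prime to $p$, the conjecture is reduced to the existence of one generic splitting variety, of arbitrary dimension.

## Introduction

All fields have characteristic $0$, and $p$ is an odd prime. We write $H^n(F)=K^M_n(F)/p=H^n(F,\mu_p^{\otimes n})$. A smooth variety *splits* a class if the class vanishes at its generic points, and hence at all its points. A *$p$-point* is a closed point of degree prime to $p$. A *$\nu_j$-variety* is a smooth projective irreducible variety of dimension $d=p^j-1$ whose Milnor number $s_d$ is not divisible by $p^2$. The *$K(h)$-genus* of a smooth projective variety is the image of its cobordism class in $K(h)_*=\mathbb F_p[v_h^{\pm1}]$.

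By a theorem of Rost, every nonzero symbol in $H^n(F)$ is split by a $\nu_{n-1}$-variety [SJ]. Voevodsky attaches a generalized Rost motive to any nonzero class split by such a variety, and conjectures in [Vo, Remark 5.4] that these classes are exactly the symbols. For $p=2$ this is closely related to the question whether binary motives come from Pfister forms, which arises for instance for the degree $5$ invariant of groups of type $E_8$ [Se]. For $n=2$ it contains the cyclicity problem for algebras of degree $p$. It is therefore natural to allow extensions of degree prime to $p$, and the case $n\le2$ is then classical.

The going down theorems of Karpenko [Ka, Proposition 4.6] and De Clercq [DC] descend an outer motive from a field over which it is understood. We apply this principle to the difference between the given class and a generic symbol.

**Theorem 1.** *Let $n\geq3$, and let $\alpha\in H^n(F)$ be split by a $\nu_{n-1}$-variety or by a $\nu_{n-2}$-variety. For every integer $h$ with $p^{h-n}>2n$, there is a smooth projective irreducible $F$-variety $T$ with nonzero $K(h)$-genus such that $\alpha_{F(T)}$ is a symbol.*

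The extension $F(T)/F$ is injective on cohomology in degrees at most $h$, and creates no $p$-point on a variety of dimension less than $p^h-1$ (Lemma 1). Since $h$ is arbitrarily large, we get a statement about $F$ itself.

**Corollary 1.** *Let $\alpha$ be as in Theorem 1 and let $Z$ be a smooth projective $F$-variety. If $Z$ has a $p$-point over every extension of $F$ over which $\alpha$ is a symbol, then $Z$ has a $p$-point.*

*Proof.* Take $p^h-1>\dim Z$, and apply Lemma 1 (1) and (2) to $T$ and $Z$. ∎

A variety is a *$p$-generic splitting variety* of a class if it has a $p$-point over exactly those field extensions over which the class vanishes. Generic splitting in higher degree is studied in [Kr].

**Corollary 2.** *Let $\alpha$ be as in Theorem 1. Then $\alpha$ is a symbol over a finite extension of degree prime to $p$ if and only if the class $\alpha-\{t_1,\dots,t_n\}$ over $F(t_1,\dots,t_n)$ has a $p$-generic splitting variety.*

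We do not construct this splitting variety, so we do not prove the conjecture itself. Corollary 2 is proved in §5.

The proof of Theorem 1 compares two bounds, both equal to
$$D=(n-1)(p^n-1).$$
The hypothesis on $\alpha$ bounds by $D$ the degrees of the irrational characteristic classes of $\alpha-\{t_1,\dots,t_n\}$. This step follows the method of Vishik's Main Tool Lemma [V1], extended to odd primes in [Za] and [KM]. Over a field where $\alpha$ is a nonzero symbol, Rost's chain construction [HW] yields an incompressible $p$-generic splitting variety of dimension $D$. The equality of the bounds allows its fundamental class to go down. Over the base field we replace the splitting variety by a gerbe, built from the amenable spaces of Carmeli, Schlank and Yanovski [CSY]. For earlier uses of Morava $K$-theory in the study of cohomological invariants, see [SS].

## 1. Rational classes in Morava $K$-theory

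We fix $n\ge 3$ and $h$ with $p^{h-n}>2n$, so that $p^h-1>2D$. We set $v_h=1$, and write $K(\mathcal X)$ for the $K(h)$-cohomology of a space $\mathcal X$. A class of *degree* $j$ has cohomological degree $2j$, with $j$ taken modulo $p^h-1$.

Let $\Omega$ be algebraic cobordism with $\mathbb Z_{(p)}$-coefficients, and let $\Omega_K=\Omega\otimes_{\mathbb L}\mathbb F_p$ be the corresponding algebraic Morava $K$-theory. By the generalized degree formula [LM, §4.4], a class supported on a closed subset is a linear combination of resolutions of subvarieties of that subset. A class on an irreducible variety has a *rank* in $\mathbb F_p$, and it is invertible if its rank is nonzero.

**Isotropy.** A smooth projective variety $Y$ is *$h$-isotropic* if the push-forward $\int:\Omega_K(Y)\to\mathbb F_p$ is nonzero. Equivalently, some smooth projective variety with nonzero $K(h)$-genus maps to $Y$.

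**Lemma 1.** *Let $Y$ and $Z$ be smooth projective over a field $k$, with $Y$ irreducible.*

1. *If $Z$ is $h$-isotropic and $\dim Z<p^h-1$, then $Z$ has a $p$-point.*
2. *If $Y$ is $h$-isotropic and $Z_{k(Y)}$ has a $p$-point, then $Z$ is $h$-isotropic.*
3. *A nonzero class in $H^j(k)$ becomes a nonzero symbol over a finitely generated extension. If $j\le h$ and $Y$ is $h$-isotropic, then $Y$ does not split the class.*

*Proof.* (1) Varieties of dimension strictly between $0$ and $p^h-1$ have genus zero, so the degree formula gives the claim.

(2) There are a smooth projective irreducible $Y'$, a generically finite morphism $\pi:Y'\to Y$ of degree prime to $p$, and a morphism $g:Y'\to Z$. The map
$$\varphi(x)=g_*\pi^*(x/\pi_*1)\tag{1}$$
commutes with $\int$.

(3) A nonzero symbol of degree $j\geq2$ has a smooth projective $p$-generic splitting variety of dimension $p^{j-1}-1$ [SJ]. In degree $j$ this variety splits only the multiples of the symbol [MS, Theorem 2.1]. Write the class as a sum of symbols and split them one at a time. Just before it vanishes, the class is a nonzero symbol. The last assertion follows by applying (1) and (2) to the splitting variety of that symbol. For $j=1$ use a Kummer extension. ∎

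**Quotient stacks.** Let $k\subset\mathbb C$ be a field containing $\mu_p$, and identify $\mu_p$ with $\mathbb Z/p$. Consider $\mathcal S=[S/H]$, where $H$ is a finite $p$-group acting on a smooth quasi-projective $k$-scheme $S$. The ring $K(\mathcal S)=K(S(\mathbb C)_{hH})$ is finite. It is the limit of the finite rings $K(U(\mathbb C))$, where $U$ runs through the Totaro approximations of $\mathcal S$.

A class is *$k$-rational* if its restriction to every such $U$ comes from $\Omega_K(U)$. Rational classes form a graded subring, stable under pull-backs and equivariant projective push-forwards. By finiteness, the inverse of a rational unit is rational, and surjectivity statements about rational classes may be checked on the approximations.

**Transfers.** A map $q$ with $\pi$-finite fibres has a transfer $q_!$ in $K(h)$-cohomology [HL], [CSY, §3]. Transfers satisfy functoriality, base change and the projection formula. They are induced by maps of local systems of spectra, so they commute with Gysin maps in the base. The transfer to a point is also written $\int$.

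**Lemma 2.** *If a normal subgroup $G\subset H$ acts trivially on $S$, the transfer along $q:[S/H]\to[S/(H/G)]$ preserves rational classes.*

*Proof.* We may assume that $G$ is central of order $p$. Let $W$ be induced from a faithful character of $G$. Then $G$ acts trivially on $\mathbb P(W)$, and $[S\times\mathbb P(W)/H]$ carries a rational class whose push-forward is $1$. Replacing $S$ by $S\times \mathbb P(W)$, we may assume that $G$ acts faithfully on the fibres of an $H$-line bundle $\mathcal L$.

Now $q$ is the gerbe of $p$-th roots of $\mathcal L^{p}$. Over an approximation $U$ of the base, this gerbe is approximated by the nonzero vectors of $\mathcal L^{\oplus N}$, which form a $\mathbb G_m$-torsor over $U\times\mathbb P^{N-1}$. Every rational class is therefore a polynomial in $c=c_1(\mathcal L)$ with rational coefficients from the base. By base change from the $p$-th power map of $\mathbb{CP}^\infty$, each $q_!(c^j)$ is a power series in $c_1(\mathcal L^p)$, and so is rational. ∎

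The next lemma uses the construction of amenable spaces in [CSY].

**Lemma 3.** *Let $\mathcal X$ be a $\pi$-finite space whose homotopy groups are $p$-groups. There is a map $q:\mathcal X'\to\mathcal X$ with $q_!1=1$, where $\mathcal X'$ is a finite disjoint union of classifying spaces of finite $p$-groups.*

*Proof.* The condition $q_!1=1$ is stable under composition and base change. Assume that $\mathcal X$ is connected with top homotopy group $\pi_j$, $j\geq2$. We use induction on $j$ and on the order of $\pi_j$. There is a fibration $\mathcal X\to\mathcal X_1$ with fibre $K(\mathbb Z/p,j)$. Pulling back a cover of $\mathcal X_1$, we may assume that the only homotopy groups of $\mathcal X$ are $\pi_1$ and $\pi_j=\mathbb Z/p$.

The fibre $A$ of $\mathrm{pt}\to\mathcal X$ is a union of copies of $K(\mathbb Z/p,j-1)$. Its cardinality $|A|$ in Morava $E$-theory is a nonzero $p$-adic integer [CSY, §5]. Suppose that $\mathcal X'\to\mathcal X$ has $(j-1)$-truncated source and fibre $A$. The homotopy quotient of its $p$-fold fibre power by $\mathbb Z/p$ is again $(j-1)$-truncated, and has fibre $A\wr\mathbb Z/p$. By [CSY, §4],
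$$|A\wr\mathbb Z/p|=p^{h-1}|A|+(|A|^p-|A|)/p .$$
This lowers a positive $p$-adic valuation by one. After finitely many steps $q_!1$ is a unit of the finite local ring $K(\mathcal X)$. A suitable fibre power then has $q_!1=1$. It is still $(j-1)$-truncated, so the induction hypothesis applies to it. ∎

## 2. Characteristic classes of a trivialization

Put $m=n-1$ and $b=1+p+\dots+p^{m-1}$. For a set $I$ of $m$ nonnegative integers, put $|I|=\sum_{i\in I}p^i$, and let $Q_I$ be the product of the Milnor operations $Q_i$, $i\in I$. We write
$$I_r=\{0,\dots,n-1\}\smallsetminus\{r\}\qquad(0\le r\le n-1).$$
Then $|I_{n-1}|=b$, $|I_0|=pb$ and $(p-1)\sum_r|I_r|=D$.

**Structures.** We need a form of Rost's construction of special correspondences [Ro]. Fix a cocycle representing $\omega\in H^n_{et}(S,\mathbb Z/p)$, where $S$ is smooth, and let $W$ be a smooth $S$-scheme splitting $\omega$. The motivic complex $\mathbb Z/p(m)$ is the truncation in degrees $\le m$ of the derived direct image of the étale sheaf $\mathbb Z/p$ [Vo]. So $\omega_W$ lifts to $\delta_W\in H^{m+1,m}(W,\mathbb Z/p)$, and the space of lifts is contractible.

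Let $B:\Sigma^{m,m}H\mathbb Z/p\to\Sigma^{2j,j}E$ be a map of motivic spectra, where $E^{2j+1,j}$ vanishes on smooth schemes. A *$B$-structure* on $W$ is a homotopy class of null-homotopies of $B\delta_W$. The definition gives the following properties.

- Structures exist and pull back along $S$-morphisms. Two structures differ by an element of $E^{2j,j}(W)$.
- An étale trivialization of $\omega_W$ determines a structure. If two trivializations differ by $\lambda\in H^m_{et}(W)=H^{m,m}(W)$, their structures differ by $B\lambda$.
- Structures for $\omega_1$ and $\omega_2$ add up to a structure for $\omega_1+\omega_2$.

We use two choices of $B$. One is $Q_I$. The other is the composite
$$\beta:\Sigma^{m,m}H\mathbb Z/p\to\Sigma^{2b,b}BP\langle m-1\rangle$$
of the connecting maps for $p,v_1,\dots,v_{m-1}$, which reduces to a nonzero multiple of $Q_{I_{n-1}}$. The geometric part of $BP\langle m-1\rangle$ is obtained from $\Omega$ by change of coefficients [LT].

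**Operations.** An *operation of weight $d$* is a pointed natural transformation $f:BP\langle m-1\rangle^{b}\to\Omega^d$, not necessarily additive. By [V3, Theorem 5.1], operations correspond to compatible families of transformations on products of projective spaces. In particular they commute with field extensions. Put $f[\lambda]=f(\beta\lambda)$.

Fix a large $N$, and let $\lambda_N=\sum_{j=1}^N u_{j1}\cdots u_{jm}$ on $(B\mu_p)^{mN}$, where the $u_{jl}$ are the Kummer classes. The *reduction* of $f$ is the image of $f[\lambda_N]$ in the mod $p$ Chow ring $\mathbb F_p[c_{jl}]$. Put
$$y_I=\sum_{j=1}^N\det\big(c_{jl}^{\,p^i}\big)_{i\in I,\,1\le l\le m}=\pm Q_I\lambda_N .$$
For $I'\subset I$, the Steenrod operation $P^e$ with $e=\sum_{i\in I'}p^i$ acts on $y_I$ by raising each index in $I'$ by one.

The map $BP^{2b}\to BP\langle m-1\rangle^{2b}$ has a natural section on spaces [Wi]. This gives an operation $s$, which we normalize to have reduction $y_{I_{n-1}}$. Composing with Landweber–Novikov operations, we obtain operations with reduction $y_I$ for every $I$.

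Put $\mathcal K=K(\mathbb Z/p,m)$ and $O=K(\mathcal K)$. This is a finite local ring, with augmentation $\varepsilon$.

**Lemma 4.**

1. *Every operation $f$ determines an element of $O$, again denoted $f$, such that $\lambda^*f=f[\lambda]$ in $K(BH)$ for every finite $p$-group $H$ and every $\lambda:BH\to\mathcal K$.*
2. *For each $I$ with $0\in I\subset\{0,\dots,h-1\}$, choose an operation $z_I$ with reduction $y_I$. Then the $z_I$ generate the ring $O$.*
3. *An operation of weight $d<p^h-1$ with zero reduction is, in $O$, a linear combination of monomials in the $z_I$ of weight greater than $d$.*

*Proof.* (1) Take $q:\mathcal X'\to\mathcal K$ as in Lemma 3. The required element is $q_!(f[q])$. Indeed, by naturality $f[q]$ and $f[\lambda]$ agree on a cover of $\mathcal X'\times_{\mathcal K}BH$ given by Lemma 3. Hence they agree on the fibre product itself, and we transfer to $BH$.

(2) By [RW, Theorem 9.2], the primitive elements of $K(h)_*\mathcal K$ have a basis $a_I$ indexed by these sets $I$. Here $a_I$ is the image, under the cup product map $(B\mu_p)^m\to\mathcal K$, of the class dual to $\prod_l c_l^{p^{i_l}}$. The pairing $\langle z_I,a_{I'}\rangle$ is $\pm1$ if $I=I'$, and is zero otherwise for degree reasons. So the $z_I$ form a basis of the indecomposables.

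(3) These $y_I$ are algebraically independent for large $N$. Indeed, for fixed $j$ the derivatives $\partial y_I/\partial c_{j1}$ are linearly independent polynomials in $c_{j2},\dots,c_{jm}$, so the Jacobian matrix has full rank.

Write $f$ as a polynomial in the $z_I$ with terms of weights $d,\ d+p^h-1,\dots$, and pull it back to $K((B\mu_p)^{mN})=\mathbb F_p[c_{jl}]/(c_{jl}^{p^h})$. The part of weight $d$ gives a relation among the $y_I$, so this part is zero. ∎

Consequently, if $\mathcal S_{\mathbb C}=BH$ and $\lambda\in H^m_{et}(\mathcal S,\mathbb Z/p)$ is defined over $k$, then
$$\text{every class in }\lambda^*O\text{ is }k\text{-rational.}\tag{2}$$

**The gerbe of a class.** Let $\omega\in H^n(k)$. Being a sum of symbols, it is pulled back along a torsor $\mathcal T$ from a class in $H^n(V,\mathbb Z/p)$, with $V$ elementary abelian. Let $\mathcal X$ be the homotopy fibre of $BV\to K(\mathbb Z/p,n)$. It is a fibration over $BV$ with fibre $\mathcal K$.

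Choose a component $q:B\Gamma\to\mathcal X$ of the cover in Lemma 3 for which $q_!1$ is a unit. Then $\Gamma\to V$ is surjective, since otherwise the fibre of $q$ would have cardinality divisible by $p$. Let $G$ be the kernel, and put
$$\mathcal G=[\mathcal T/\Gamma].$$
This gerbe carries a trivialization of $\omega$. Over $\mathbb C$ the trivialization is a map $\kappa:BG\to\mathcal K$, and $\kappa_!1$ is a unit.

For $k\subset L\subset \mathbb C$, let $R_L\subset O$ be the graded subring of those $f$ for which $\kappa^*f$ is $L$-rational. Let $J_L\subset O$ be the ideal generated by $R_L\cap\ker\varepsilon$. For $x\in K(\mathcal G)$ and $f\in O$, put
$$\ell_x(f)=\int x\cdot\kappa^*f,\qquad f_x=(\ell_x\otimes \mathrm{id})(\partial^*f)\in O,$$
where $\partial:\mathcal K\times\mathcal K\to\mathcal K$ is subtraction. Note that $\varepsilon(f_x)=\ell_x(f)$.

Suppose that each of $\mathcal S,\mathcal S'$ is either $\mathcal G$ or a smooth projective irreducible variety. A map $K(\mathcal S)\to K(\mathcal S')$ is *admissible over $L$* if it commutes with $\int$ and is induced by a homogeneous $L$-rational class on $\mathcal S\times\mathcal S'$. By Lemma 2, admissible maps compose and preserve rational classes. They also preserve the *dimension* $\dim\mathcal S-\deg x$ of a homogeneous class $x$.

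**Lemma 5.**

1. *The functional $\ell_1$ is nonzero.*
2. *For $f\in O$, the class $f(\kappa_1-\kappa_2)$ on $\mathcal G\times\mathcal G$ is $k$-rational. If $x$ is $L$-rational, then $f_x\in R_L$.*
3. *If $\omega_L=0$, then $R_L=O$.*
4. *There are a smooth projective geometrically irreducible $k$-variety $Y$ splitting $\omega$ and a map $\tau:K(\mathcal G)\to K(Y)$ admissible over $k$.*

*Proof.* (1) The class $\kappa_!1$ is a unit, and $\int$ is nonzero on $O$.

(2) Apply formula (2) to the difference of the two trivializations on $\mathcal G\times\mathcal G$, and then use Lemma 2.

(3) Apply formula (2) to the difference between the trivialization on $\mathcal G_L$ and one on $\operatorname{Spec}L$.

(4) Choose a representation $W$ such that $\Gamma$ acts faithfully on $\mathbb P(W)$. Let $Y$ be a smooth projective model of $(\mathcal T\times\mathbb P(W))/\Gamma$. It splits $\omega$, because $\mathcal G$ has a $k(Y)$-point. Choose a smooth equivariant modification $S'\to\mathcal T\times\mathbb P(W)$ mapping to $Y$. The push-forward of $c_1(\mathcal O(1))^{\dim\mathbb P(W)}$ from $[S'/\Gamma]$ to $\mathcal G$ is a unit. Divide the class by this unit and push it forward to $\mathcal G\times Y$. The result defines $\tau$. ∎

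The hypothesis of Theorem 1 enters only through the next lemma.

**Lemma 6.** *Suppose that $\omega=\omega_1+\omega_2$, where $\omega_i$ is split by a $\nu_{n-2}$-variety $X_i$. Then $O/J_k$ is concentrated in degrees $0,\dots,D$, and its part of degree $0$ is $\mathbb F_p$.*

*Proof.* Put $d=p^{n-2}-1$. We use the following property of symmetric operations [V2, §7]. For $0\le(p-1)i\le d$, there is a natural operation $\Phi$ on $\Omega$ such that, for every $\nu_{n-2}$-variety $X$ without $p$-points and every $x\in\Omega^e$, the mod $p$ Chow class of $\Phi([X]\cdot x)$ is a nonzero constant multiple of $P^{e-i}(\bar x)$. Here $\bar x$ is the mod $p$ Chow class of $x$. If some $X_i$ has a $p$-point, the corresponding step below is replaced by restriction to that point, transfer and a Landweber–Novikov operation.

Let $U$ be an approximation of $\mathcal G$. Its trivialization gives a $\beta$-structure for $\omega$. Choose a $\beta$-structure for $\omega_i$ on $X_i$. The difference between the first structure and the sum of the other two is a class
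$$\rho\in BP\langle m-1\rangle^b(U\times X_1\times X_2).$$
Since $\dim X_i<b$, the structure on $(X_i)_{\mathbb C}$ is unique, and so comes from $\operatorname{Spec}\mathbb C$. Thus $\rho_{\mathbb C}$ is the pull-back of $\beta\kappa$ from $U_{\mathbb C}$.

Push $s(\rho)$ forward along $X_1$ and apply an operation $\Phi_1$ as above. Then push forward along $X_2$ and apply another one, $\Phi_2$. The result is defined over $k$, and over $\mathbb C$ it equals $f[\kappa]$, where
$$f=\Phi_2\big([X_2]\cdot\Phi_1([X_1]\cdot s)\big).$$
So $f\in R_k$. The same holds after composing $f$ with Landweber–Novikov operations.

On reductions, each of the two steps may raise any set of indices, provided that the indices left fixed lie in $\{0,\dots,n-3\}$. The first step therefore gives $y_{I_r}$ for any $0\le r\le n-2$. The second gives
$$y_{I_r}^{\,p}\quad(0\le r\le n-2)\qquad\text{and}\qquad y_{\{0,\dots,n-3,\,n\}} .$$
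From the last element, Steenrod operations give every $y_I$ with $0\in I$ and $\max I\ge n$. We choose the corresponding generators $z_I$ in $R_k$. Then $O/J_k$ is generated by $z_{I_1},\dots,z_{I_{n-1}}$.

Note that $y_{I_0}=y_{I_{n-1}}^p$. By Lemma 4 (3), each of
$$z_{I_1}^p,\ \dots,\ z_{I_{n-2}}^p,\ z_{I_{n-1}}^{p^2}$$
is congruent modulo $J_k$ to a combination of monomials of larger weight. Every monomial in these generators of weight greater than $(p-1)\sum_r|I_r|=D$ is divisible by one of these powers. Iterating, and using that $\ker\varepsilon$ is nilpotent, we see that all such monomials lie in $J_k$. ∎

## 3. The difference of two symbols

All fields in this section contain $\mu_p$.

**Rost's chains.** Let $V_1=\mu_p^n$. A *slot* on a $V_1$-variety is an equivariant line bundle $\mathcal L$ with an invariant form $\phi:\mathcal L^{\otimes p}\to\mathcal O$. Slots are multiplied by tensor product. After twisting by a torsor $a=(a_1,\dots,a_n)$, a slot defines a class in $H^1$ of the residue field at each point where its form is nonzero. Over the point, the coordinate characters give slots whose twists are $a_1,\dots,a_n$.

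The following lemma iterates the construction of [HW].

**Lemma 7.** *There are a smooth projective geometrically irreducible $V_1$-variety $P$ of dimension $D$ over $\mathbb Q(\mu_p)$, slots $(\mathcal L_i,\phi_i)$ for $1\le i\le n$, and an invariant dense open subset $P^\circ$ on which the $\phi_i$ do not vanish, with the following properties.*

1. *On any twist $P_a$, we have $\{\phi_1,\dots,\phi_n\}=\{a_1,\dots,a_n\}$ at the points of $P_a^\circ$, and $\{a_1,\dots,a_n\}=0$ at all other points.*
2. *The $V_1$-fixed points are finite in number and lie in $P^\circ$. At each of them, the weights of the $\mathcal L_i$ form a basis of the character group.*
3. *There are $d_i\geq0$ with $\sum d_i=D$ such that $\deg\prod c_1(\mathcal L_i)^{d_i}$ is prime to $p$.*

*Proof.* For a slot $\sigma=(\mathcal L,\phi)$, let $1-\sigma$ be the tautological bundle of $\mathbb P(\mathcal O\oplus\mathcal L)$ with the form $z_0^p-\phi(z_1)$. At a point where $\phi\neq0$, either this form vanishes and $\sigma$ is a $p$-th power, or it does not vanish and $\{\sigma,1-\sigma\}=0$.

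Given slots $\sigma_1,\dots,\sigma_r$ on a base $S$, we define $N_r\to S$ of relative dimension $p^r-1$, with a slot $\nu_r$. Put $N_0=S$ and $\nu_0=1$. For another slot $\sigma$, let $M_r(\sigma)$ be the $(p-1)$-fold fibre power over $S$ of the projective line bundle over $N_r$ attached to $\sigma\nu_r$. Let $\psi_r(\sigma)$ be the product of its $p-1$ slots $1-\sigma\nu_r$. Finally put
$$N_{r+1}=N_r\times_SM_r(\sigma_{r+1}),\qquad \nu_{r+1}=\nu_r\,\psi_r(\sigma_{r+1}).$$
By induction, where no form vanishes we have
$$\{\sigma_1,\dots,\sigma_r,\nu_r\}=0,\qquad\{\sigma_1,\dots,\sigma_r,\sigma,\psi_r(\sigma)\}=0.$$

An *$r$-move* on slots $(\sigma_1,\dots,\sigma_n)$ passes to $M_r(\sigma_{r+1})$ and replaces $(\sigma_{r+1},\sigma_{r+2})$ by $(\sigma_{r+2}\psi_r(\sigma_{r+1}),\sigma_{r+1})$. It changes the symbol only by a sign. *Stage $j$* consists of $p$ consecutive $r$-moves for each of $r=n-2,\dots,j$, followed by passing to $N_j$ and multiplying $\sigma_{j+1}$ by $\nu_j$. It leaves the first $j$ slots unchanged and has relative dimension
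$$d_{j+1}=(p^n-p^{j+1})+(p^j-1).$$

Let $P$ be obtained from the point by stages $0,\dots,n-1$. Its dimension is $D$. We fix the sign of the symbol at the end by exchanging two slots if necessary. Let $P^\circ$ be the set where none of the forms used vanishes. Assertion (1) follows, at a point outside $P^\circ$, by considering the first form which vanishes there.

For (2), we argue by induction along the tower. At a fixed point, the weight of $\nu_r$ lies in the span of the first $r$ weights. So each projective line in the construction has nonzero weight. Its fixed points are $0$ and $\infty$, where the new form does not vanish, and each move preserves the property of being a basis.

For (3), we integrate the stages in reverse order. It suffices to show that on stage $j$ over a point, the class of $\sigma_{j+1}$ has top self-intersection prime to $p$. From now on we denote slots by their first Chern classes modulo $p$.

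On the projective line bundle of a slot $x$, the tautological class $z$ satisfies $z^i\mapsto-x^{i-1}$ under push-forward, for $i\ge1$. If $\sigma_1,\dots,\sigma_r$ are constant, induction and Lucas' theorem give $\deg\nu_r^{p^r-1}\ne0$.

Put $q=p^r$. On each factor of $M_r(x)$, the class $z^{qi}$ then pushes forward to $u\,x^{q(i-1)}$ with a fixed $u\in\mathbb F_p^\times$, because $\binom{qi-1}{q-1}\equiv1$. Each factor thus acts as a divided difference. For a polynomial $f$ and a class $w$ on the base, the push-forward along $M_r(x)$ is
$$f\big((w+\psi_r(x))^q\big)\longmapsto x^{-q(p-1)}\sum_{i\in\mathbb F_p}f(w^q+ix^q).\tag{3}$$

Consider a block of $p$ consecutive $r$-moves. Let $X_{-1}$ and $X_0$ be the $q$-th powers of the initial classes $\sigma_{r+2}$ and $\sigma_{r+1}$, and let $X_e$ be the $q$-th power of $\sigma_{r+1}$ after $e$ moves. For $1\le e\le p$, formula (3) sends $X_e^{e(p-1)}$ to $-X_{e-1}^{(e-1)(p-1)}$, since $\binom{e(p-1)}{i(p-1)}\equiv0$ for $0<i<e$. So the whole block sends $X_p^{p^2-p}$ to $-1$.

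By (3), the block also kills all multiples of $\prod(X_p-v)$, where $v$ runs through the $\mathbb F_p$-combinations of $X_{-1}$ and $X_0$. In our situation $X_0=0$, and this product is $X_p^{p^2}-X_{-1}^{p^2-p}X_p^p$. Hence the block sends $X_p^{p^{n-r}-p}$ to $-X_{-1}^{p^{n-r}-p^2}$. In terms of the slots,
$$(\text{final }\sigma_{r+1})^{p^n-p^{r+1}}\longmapsto-(\text{initial }\sigma_{r+2})^{p^n-p^{r+2}}.$$
After all the blocks, $\deg\sigma_{j+1}^{p^n-p^{j+1}}=\pm1$. The last step multiplies this number by $\binom{d_{j+1}}{p^j-1}\deg\nu_j^{p^j-1}$, which is nonzero. ∎

Let $V_2=\mu_p^n$ act on the $\mathcal L_i$ by scalars, and put $V=V_1\times V_2$. The equations $\phi_i(z_i)=1$ define a $V_2$-torsor over $P^\circ$. Let $\tilde Z$ be a smooth projective $V$-equivariant compactification mapping to $P$. Its twist $\tilde Z_{a,t}$ compactifies the variety given by $\phi_i(z_i)=t_i$.

**Lemma 8.** *The variety $\tilde Z_{a,t}$ is a $p$-generic splitting variety of $\{a_1,\dots,a_n\}-\{t_1,\dots,t_n\}$.*

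*Proof.* It splits this class by Lemma 7 (1). Let $\omega_0\in H^n(V,\mathbb Z/p)$ be the universal such difference. Over an approximation of $BV$, choose a $Q_{I_r}$-structure on $[\tilde Z/V]$ for each $0\le r\le n-1$. The difference of its two pull-backs is a $V$-equivariant mod $p$ cycle class $\rho_r$ on $\tilde Z\times\tilde Z$, of codimension $|I_r|$. It satisfies
$$\rho_r(x,z)=\rho_r(x,y)+\rho_r(y,z).$$

Suppose that the difference of the symbols vanishes over a field $L$. Comparing with a structure on $\operatorname{Spec}L$ gives cycles $H_r$ on $(\tilde Z_{a,t})_L$ with $\rho_r=1\times H_r-H_r\times1$. We show that the zero-cycle $\prod_rH_r^{p-1}$ has degree prime to $p$. This degree equals
$$\deg\prod_r\rho_r(x,-)^{p-1}\tag{4}$$
for any $x\in\tilde Z(\mathbb C)$, and we compute it by localization.

For a fixed point $w\in P$, let $e_w$ be the equivariant Euler class of its tangent space. By Lemma 7 (3) and the localization formula, there is a tuple of weights of the $\mathcal L_i$ for which
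$$\mu=\sum_w1/e_w\ne0,$$
the sum being over the fixed points with these weights. The points of $\tilde Z$ above them have a common stabilizer $\Delta$, which is the graph of an isomorphism $V_1\to V_2$. They are exactly the $\Delta$-fixed points of $\tilde Z$. Take $x$ among them, so that the classes in (4) are $\Delta$-equivariant.

The restriction $\omega_0|_\Delta$ is a multiple of the top exterior class. It vanishes on the generic $\Delta$-torsor, so it is zero. Let $y$ be a $\Delta$-fixed point and let $v\in V_2=\mathbb F_p^n$. On the orbit of $y$, which is the stack $B\Delta$, our structure differs from that of an étale trivialization by a class on $B\Delta$. This class cancels in $\rho_r(y,vy)$. On the component of $B\Delta\times_{BV}B\Delta$ indexed by $v$, the two étale trivializations differ, up to sign, by the contraction $\iota_v\omega_0|_\Delta$. Therefore
$$\rho_r(y,vy)=\pm Q_{I_r}(\iota_v\omega_0|_\Delta)=\sum_iM_{ri}v_i .$$
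Up to signs of rows and columns, $M$ is the cofactor matrix of $(c_i^{p^r})_{r,i}$, where the $c_i$ are the Chern classes of the coordinate characters of $\Delta\cong V_2$. In particular $\det M\ne0$.

For any elements $\xi_r$ we have
$$\sum_{v\in\mathbb F_p^n}\prod_r\Big(\xi_r+\sum_iM_{ri}v_i\Big)^{p-1}=(-1)^n(\det M)^{p-1}.$$
Indeed, only the coefficient of $\prod v_i^{p-1}$ contributes, and a linear substitution multiplies this monomial by $\det^{p-1}$ modulo $(v_1^p,\dots,v_n^p)$. By localization, (4) equals $\pm(\det M)^{p-1}\mu$, which is nonzero. ∎

**A degree formula.** Let $0\neq\alpha\in H^n(F)$. A *model* is a smooth projective irreducible $F$-variety $\mathsf Y$ with a dominant morphism $(t_1,\dots,t_n):\mathsf Y\to(\mathbb P^1)^n$, such that $\alpha=\{t_1,\dots,t_n\}$ over $F(\mathsf Y)$ and the zero divisors of the $t_i$ have smooth components.

Write the zero divisor of $t_i$ as $\sum m_CC$. Let $\xi_i\in\Omega_K(\mathsf Y)$ be the first Chern class of $\sum_{p\mid m_C}(m_C/p)C$, and put
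$$\xi_{\mathsf Y}=\prod_i\xi_i^{\,d_i+1}.$$

If $p\nmid m_C$, then $C$ splits $\alpha$, as one sees by taking the residue of $\alpha\cdot\{t_i\}=0$. Let $g:\mathsf Y'\to\mathsf Y$ be a morphism of models over $(\mathbb P^1)^n$. The class $\xi_{\mathsf Y'}-g^*\xi_{\mathsf Y}$ is supported on such components of $\mathsf Y'$ and on the preimages of such components of $\mathsf Y$. All points of this support split $\alpha$. By Lemma 1 (3),
$$\int x\cdot\xi_{\mathsf Y'}=\int g_*(x)\cdot\xi_{\mathsf Y}\qquad\text{for all }x\in\Omega_K(\mathsf Y').\tag{5}$$

**Lemma 9.** *Suppose that $\alpha=\{a_1,\dots,a_n\}\neq0$. There is a model $\mathsf Z$ of dimension $D+n$ with $\int\xi_{\mathsf Z}\neq0$, whose generic fibre $Z$ is birational to $\tilde Z_{a,t}$. For every class of degree $D$ in $\Omega_K(Z\times Z)$, the two push-forwards to $Z$ have the same rank.*

*Proof.* On the fibre product of the $\mathbb P(\mathcal O\oplus\mathcal L_i)$ over $P_a$, put $t_i=\phi_i(z_i)$. We obtain $\mathsf Z$ by blowing up over $P_a\smallsetminus P_a^\circ$, all of whose points split $\alpha$. Over $P_a^\circ$, the divisor defining $\xi_i$ is the $i$-th zero section. Hence $\int\xi_{\mathsf Z}$ is, up to sign, the number in Lemma 7 (3).

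Since $2D<p^h-1$, it suffices to prove the last assertion for the resolution of a $D$-dimensional subvariety of $Z\times Z$. Choose a model $\mathsf E$ of its function field on which both maps to $\mathsf Z$ are morphisms. By (5), each of their degrees equals $\int\xi_{\mathsf E}/\int\xi_{\mathsf Z}$ modulo $p$. ∎

## 4. Proof of the main result

*Proof of Theorem 1.* We may assume that $\alpha\ne0$. A variety over an extension of degree prime to $p$ keeps a nonzero genus when viewed over $F$, so we may assume that $\mu_p\subset F$. We may also assume that $F$ is finitely generated. All fields below are finitely generated, and we embed them compatibly in $\mathbb C$.

Suppose that $\alpha$ is split by a $\nu_{n-1}$-variety $X$. The image of $\Omega(X)$ in $BP_*$ is a proper ideal, stable under Landweber–Novikov operations. It contains $v_{n-1}$ modulo $(p,v_1,v_2,\dots)^2$, hence also $v_{n-2}$ modulo this square. So some $\nu_{n-2}$-variety maps to $X$. In either case of the theorem, $\alpha$ is therefore split by a $\nu_{n-2}$-variety.

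Put $k=F(t_1,\dots,t_n)$ and $\omega=\alpha-\{t_1,\dots,t_n\}$. The second term is split by a norm variety of $\{t_1,\dots,t_{n-1}\}$, so Lemma 6 applies to $\omega$. Let $\mathcal G$, $Y$ and $\tau$ be as in §2.

Choose $F'/F$ such that $\alpha_{F'}$ is a nonzero symbol, and put $k'=F'(t_1,\dots,t_n)$. Let $\mathsf Z/F'$ and $Z/k'$ be given by Lemma 9. By Lemma 8, $Z$ has a $p$-point over $k'(Y)$. Formula (1) thus defines a map
$$\varphi:K(Y)\to K(Z)$$
admissible over $k'$.

There is also a map $\psi:K(Z)\to K(\mathcal G)$ admissible over $k'$. Indeed, by Lemma 5 (1) and (3), $\mathcal G$ has a homogeneous $k'(Z)$-rational class with integral $1$. Extend it to a homogeneous $k'$-rational class on $Z\times\mathcal G$. Its transfer to $Z$ is a rational unit by Lemma 2, and we divide by this unit.

**Going down.** We claim that there is a *$k$-rational* class on $Y$ whose image under $\varphi$ has nonzero rank.

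Since $\ell_1\neq0$ and $\ker\varepsilon$ is nilpotent, there is a homogeneous class $y\in\kappa^*R_k$ with
$$\ell_y\ne0,\qquad\ell_y(J_k)=0.$$
For the same reason, there is $y'=y\cdot\kappa^*r$ with
$$\ell_{y'}\neq0,\qquad\ell_{y'}(J_{k'})=0,$$
where either $r=1$ or $r$ is a homogeneous element of $R_{k'}\cap\ker\varepsilon$.

Choose a homogeneous $f\in O$ with $\ell_{y'}(f)=1$. Since $p$ is odd, we may assume that inversion on $\mathcal K$ multiplies $f$ by a sign $\epsilon$. The class $u=\kappa^*(f_{y'})$ is a $k'$-rational unit of degree $0$. Define
$$\Lambda(x)=\epsilon\,y'\cdot\kappa^*\big(f_{u^{-1}x}\big).$$
This map is induced by a $k'$-rational class, by Lemma 5 (2). Exchanging the order of integration gives
$$\int\Lambda(x)=\ell_{u^{-1}x}(f_{y'})=\int x.$$
So $\Lambda$ is admissible over $k'$.

If $x$ is $k'$-rational, then $u^{-1}\Lambda(x)=y'\cdot\kappa^*r'$ for some $r'\in R_{k'}$. Hence $\ell_{u^{-1}\Lambda(x)}=\varepsilon(r')\,\ell_{y'}$, and
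$$\Lambda^2(x)\in\mathbb F_p\cdot y'u.\tag{6}$$

The composite $\theta=\varphi\,\tau\,\Lambda^2\psi$ is an admissible endomorphism of $K(Z)$. It is induced by a class of degree $D$ in $\Omega_K(Z\times Z)$. Since $\theta$ commutes with $\int$, the first push-forward of this class has rank $1$. By Lemma 9, $\theta(1)$ has rank $1$ as well. It follows from (6) that $\varphi\tau(y'u)$ has nonzero rank. In particular $y'$ has dimension $D$, so $f$ has degree $D$.

Now $\ell_y(rf)=1$, so $rf\notin J_k$. If $r\ne1$, Lemma 6 shows that $r$ has degree between $1$ and $D$. Then $rf$ has degree between $D+1$ and $2D<p^h-1$, contradicting the same lemma. Thus $r=1$ and $y'=y$. By Lemma 5 (2), $u$ is then $k$-rational, and the class $\tau(yu)$ proves the claim.

**Conclusion.** Choose a model $\mathsf Y$ over $F$ with generic fibre $Y$. The class just constructed comes from some $\tilde y\in\Omega_K(\mathsf Y)$. Extend the morphisms $\pi$ and $g$ defining $\varphi$ to morphisms of models over $F'$,
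$$\mathsf Y_{F'}\xleftarrow{\ \pi\ }\mathsf Y'\xrightarrow{\ g\ }\mathsf Z.$$
Two applications of (5) give
$$\int\tilde y\cdot\xi_{\mathsf Y}=\int g_*\pi^*(\tilde y/\pi_*1)\cdot\xi_{\mathsf Z}.$$
The class $\xi_{\mathsf Z}$ is a zero-cycle of nonzero degree, and the other factor on the right has nonzero rank. So the integral is nonzero.

The left side is defined over $F$, hence $\mathsf Y$ is $h$-isotropic over $F$. Let $T\to\mathsf Y$ be a morphism from a smooth projective irreducible variety with nonzero genus. The class $\alpha$ is a symbol over $F(\mathsf Y)$. By specialization it is a symbol at every point of the smooth variety $\mathsf Y$, and therefore over $F(T)$. ∎

## 5. Generic splitting and cohomological invariants

*Proof of Corollary 2.* Suppose that $\alpha$ is a symbol over an extension $E/F$ of degree prime to $p$. We may assume that $\mu_p\subset E$. The $E(t)$-variety of Lemma 8, viewed over $F(t)$, is then a $p$-generic splitting variety.

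Conversely, let $W$ be a $p$-generic splitting variety of $\alpha-\{t_1,\dots,t_n\}$. We may assume that $\alpha\ne0$ and $\mu_p\subset F$. Stratify $W$ by finitely many smooth irreducible varieties, and choose a model $\mathsf W_j$ of the function field of each stratum. Take $h$ as in Theorem 1 with $p^h-1>\dim\mathsf W_j$ for all $j$.

The proof of Theorem 1 gives an $h$-isotropic model $\mathsf Y$. Since $W$ has a $p$-point over $F(\mathsf Y)$, so does some $\mathsf W_j$. By Lemma 1, this $\mathsf W_j$ has a $p$-point over $F$. By specialization, $\alpha$ is a symbol over its residue field. ∎

Theorem 1 also shows, without any further hypothesis, that cohomological invariants cannot distinguish these classes from symbols.

**Corollary 3.** *Let $\alpha$ be as in Theorem 1. Let $\iota:H^n\to H^j$ be a natural transformation of functors on the field extensions of $F$, not necessarily additive. If $\iota$ vanishes on symbols, then $\iota(\alpha)=0$.*

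*Proof.* Take $h\geq j$ in Theorem 1. The class $\iota(\alpha)$ is split by $T$, so it is zero by Lemma 1 (3). ∎

For even $n$, this applies to the divided powers $\gamma_r:H^n\to H^{rn}$ with $r\ge2$ (see [Vi]). All of them vanish on every class split by a $\nu_{n-1}$-variety.
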